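# A short proof of the canonical basis theorems for Hecke algebra quotients

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of two theorems of Green and Losonczy: every generalized Temperley–Lieb algebra has an IC basis, and this basis consists of monomials in the generators when the algebra is simply laced and of finite rank. The estimate behind the second theorem is obtained by one induction on words, without diagram calculi or the homology of heaps.

## Introduction

The Kazhdan–Lusztig basis of a Hecke algebra [**10**] is determined by two conditions: its elements are fixed by an involution, and they agree with the standard basis modulo $v^{-1}$. Bases characterized in this way were studied abstractly by Du [**2**], who called them IC bases. Their existence is often a formal matter, but it is rarely possible to write them down.

Generalized Temperley–Lieb algebras are quotients of Hecke algebras in which this can sometimes be done. Green and Losonczy proved that such a quotient always has an IC basis [**9**, Theorem 2.3], and that in types $A$, $D$ and $E_n$ (for all $n\ge 6$) it is the monomial basis [**9**, Theorem 3.6]. The difficulty lies in an estimate, which they deduce from Graham's thesis [**5**, Lemma 9.13]: deleting $d\geq 1$ generators from a basis monomial produces fewer than $d$ factors of $v+v^{-1}$.

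The simplest earlier route to this estimate that we know is due to Green [**6**]; see also [**8**, §2]. He attaches a linear boundary map to each heap of pieces. Three applications of the Snake Lemma show how the dimension of its kernel responds to a deletion and to the two shortening relations of the algebra [**6**, Theorem 2.1.1, Lemmas 2.3.4 and 2.3.5]. This dimension is then identified with the exponent of $v+v^{-1}$ [**6**, Theorem 3.2.3]. The first deletion needs a separate induction [**6**, Theorem 2.4.2], which rests on a reduction lemma of Fan [**4**, Lemma 4.3.1].

In this paper we show that the boundary map can be dispensed with. We work with the exponent itself and treat all values of $d$ in a single induction (Lemma 3.5). The general bound on the effect of a deletion is then needed only for a letter at one end of a word, and there the inductive hypothesis supplies it. The induction is closest to that of [**6**, Theorem 2.4.2], but it replaces that theorem together with all the linear algebra above. We also obtain the existence theorem directly from the monomials, with no appeal to Du's theorem or the Bruhat order.

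The other ingredients, including Fan's lemma, are known, and we prove them in full. Besides the standard theory of Coxeter groups and Hecke algebras, we quote only Graham's basis theorem, which is needed even to state the results.

## 1. Generalized Temperley–Lieb algebras

Fix a Coxeter graph $X$, with group $W$, generating set $S$ and length function $\ell$. We write $s\sim t$, and call $s$ and $t$ *neighbours*, if they are joined in $X$. Put
$$\mathcal A=\mathbb Z[v,v^{-1}],\qquad \mathcal A^-=\mathbb Z[v^{-1}],\qquad \delta=v+v^{-1}.$$
The Hecke algebra $\mathcal H$ has an $\mathcal A$-basis $\{T_w:w\in W\}$, with $T_xT_y=T_{xy}$ when lengths add and $(T_s-v^2)(T_s+1)=0$ for $s\in S$. It carries a ring involution given by $\bar v=v^{-1}$ and $\overline{T_w}=T_{w^{-1}}^{-1}$ [**10**].

**Definition 1.1.** For neighbours $s,t$ generating a finite group, let $w_{st}$ be the longest element of that group and let $\theta_{st}=\sum_{z\in\langle s,t\rangle}T_z$. The algebra $TL(X)$ is the quotient of $\mathcal H$ by the two-sided ideal generated by the $\theta_{st}$. We write $\tau_w$ for the image of $v^{-\ell(w)}T_w$.

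The set $W_c$ consists of those $w\in W$ none of whose reduced expressions has a reduced expression for some $w_{st}$ as a factor (a block of consecutive letters).

**Theorem 1.2 (Graham [5, Theorem 6.2]).** *The elements $\tau_w$ with $w\in W_c$ form an $\mathcal A$-basis of $TL(X)$.*

The next two lemmas are elementary; the arguments are those of [**9**, Lemma 1.4] and [**8**, Proposition 2.4].

**Lemma 1.3.** *The bar involution descends to $TL(X)$.*

*Proof.* As $z$ runs over $\langle s,t\rangle$, so does $y=w_{st}z^{-1}$, and $T_{w_{st}}=T_yT_z$. Hence $\theta_{st}T_{w_{st}}^{-1}=\sum_yT_y^{-1}=\overline{\theta_{st}}$, so the defining ideal is stable. ∎

Put $b_s=\tau_s+v^{-1}$. This element is bar-invariant, since $\overline{\tau_s}=\tau_s-v+v^{-1}$. For a word $\mathbf a=s_1\cdots s_r$ in $S$, put $b(\mathbf a)=b_{s_1}\cdots b_{s_r}$. For each $w\in W_c$, choose a reduced expression $\mathbf w$ and set $b_w=b(\mathbf w)$.

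Let $F_n$ be the $\mathcal A$-span of the $\tau_x$ with $x\in W_c$ and $\ell(x)<n$. Thus $F_0=0$.

**Lemma 1.4.** *For $w\in W_c$ we have $b_w-\tau_w\in F_{\ell(w)}$. Consequently the $b_w$ form a bar-invariant $\mathcal A$-basis of $TL(X)$, the* monomial basis.

*Proof.* It suffices to show, by induction on $n$, that a product of fewer than $n$ elements $\tau_s$ lies in $F_n$. By the Hecke relations, such a product is a combination of elements $\tau_y$ with $y\in W$ and $\ell(y)<n$. If $y\notin W_c$, a relation $\theta_{st}=0$ rewrites $\tau_y$ in terms of products of fewer than $\ell(y)$ factors, and the inductive hypothesis applies to these. ∎

## 2. IC bases

Let $\mathcal L$ be the $\mathcal A^-$-span of $\{\tau_w:w\in W_c\}$.

**Definition 2.1.** Suppose that $\mathcal L$ has exactly one $\mathcal A^-$-basis $\{c_w:w\in W_c\}$ satisfying
$$\overline{c_w}=c_w,\qquad c_w-\tau_w\in v^{-1}\mathcal L .$$
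Then this basis is called the *IC basis* of $TL(X)$.

We construct it by correcting the monomials, much as Soergel [**11**] does in the Hecke algebra.

**Lemma 2.2.**

(i) *Each element of $F_n$ is the sum of a bar-invariant element of $F_n$ and an element of $v^{-1}\mathcal L$.*

(ii) *The only bar-invariant element of $v^{-1}\mathcal L$ is $0$.*

*Proof.* For (i), we use induction on $n$. It is enough to treat $a\tau_x$, where $a\in\mathcal A$, $x\in W_c$ and $\ell(x)<n$. Write $a=p+a'$ with $\bar p=p$ and $a'\in v^{-1}\mathcal A^-$. Then
$$a\tau_x=p\,b_x+a'\tau_x+p(\tau_x-b_x),$$
and the last term lies in $F_{n-1}$ by Lemma 1.4.

For (ii), let $\sum p_xb_x$ be nonzero and bar-invariant, so that every $p_x$ is bar-invariant. Take $x$ of greatest length with $p_x\neq0$. Then $p_x$ is also the coefficient of $\tau_x$, and it does not lie in $v^{-1}\mathcal A^-$. ∎

**Theorem 2.3 (Green–Losonczy).** *For every Coxeter graph $X$, the algebra $TL(X)$ has an IC basis.*

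*Proof.* By Lemmas 1.4 and 2.2(i), we can write $b_w-\tau_w=y+z$, where $y\in F_{\ell(w)}$ is bar-invariant and $z\in v^{-1}\mathcal L\cap F_{\ell(w)}$. Put
$$c_w=b_w-y=\tau_w+z.$$
These elements satisfy both conditions of Definition 2.1. They form a basis of $\mathcal L$ because they are unitriangular with respect to length. Uniqueness follows from Lemma 2.2(ii). ∎

## 3. The $ADE$ case

From now on $X$ is simply laced. For $n\ge6$, the graph $E_n$ is the path $1,2,\dots,n-1$ with an extra node $0$ joined to $3$. *Type $ADE$* means $A_n$, $D_n$ or any of these $E_n$.

Expanding in $\mathcal H$, one finds that $b_sb_tb_s-b_s$ is the image of $v^{-3}\theta_{st}$ when $s\sim t$. Together with the Hecke relations, this gives
$$b_s^2=\delta b_s,\qquad b_sb_t=b_tb_s\ \ (s\not\sim t),\qquad b_sb_tb_s=b_s\ \ (s\sim t).$$

Two words are *equivalent*, written $\equiv$, if they are related by interchanges of consecutive distinct commuting letters. The reversal of $\mathbf a$ is denoted by $\mathbf a^*$.

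**Definition 3.1.** An *$s$-gap* of a word is a factor $s\,\mathbf g\,s$ in which $\mathbf g$ does not contain $s$. Its *weight* is the number of letters of $\mathbf g$, counted with multiplicity, that are neighbours of $s$. A word is *good* if all its gaps have weight at least $2$. It is *flat* if its letters are distinct and commute pairwise.

Goodness passes to factors, reversals and equivalent words. A gap of weight $0$ or $1$ can be commuted so as to display a factor $ss$ or $sts$, respectively. The relations therefore give two rules.

- **(R0)** Removing the first $s$ from an $s$-gap of weight $0$ divides $b(\mathbf a)$ by $\delta$.
- **(R1)** Removing the first $s$ and the only neighbour of $s$ from an $s$-gap of weight $1$ leaves $b(\mathbf a)$ unchanged.

Parts (i) and (ii) of the following lemma are standard; compare [**3**] and [**12**].

**Lemma 3.2.**

(i) *The good words are exactly the reduced expressions of elements of $W_c$, and two good words for the same element are equivalent. In particular, $b_w$ does not depend on the expression chosen.*

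(ii) *For each word $\mathbf a$ there is a unique integer $h(\mathbf a)\geq0$ such that $b(\mathbf a)=\delta^{h(\mathbf a)}b(\mathbf x)$ for some good word $\mathbf x$. This word is no longer than $\mathbf a$, and $h(\mathbf a^*)=h(\mathbf a)$.*

(iii) *If $s\sim t$, then $h(st\,\mathbf a)=h(t\,\mathbf a)$.*

*Proof.* (i) A word that is not good is equivalent to one containing $ss$ or $sts$ with $s\sim t$, so it is not a reduced expression of an element of $W_c$.

For the converse we use Tits' theorem [**1**, Theorem 3.3.1]: any word can be made reduced by braid moves and cancellations of factors $ss$, and any two reduced expressions of an element are connected by braid moves. Starting from a good word, only commutations are ever available. So the word is reduced, its equivalence class is the set of all reduced expressions of the element, and the element lies in $W_c$.

(ii) Apply (R0) and (R1) until the word is good. Uniqueness holds because the $b_w$ form a basis. Reversing every word in the calculation gives the last assertion.

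(iii) With $\mathbf x$ as in (ii), any letter $s$ satisfies
$$h(s\,\mathbf a)=h(\mathbf a)+h(s\,\mathbf x)\geq h(\mathbf a).\tag{1}$$
Hence $h(t\,\mathbf a)\le h(st\,\mathbf a)\le h(tst\,\mathbf a)=h(t\,\mathbf a)$. ∎

We use type $ADE$ only through the finiteness of $W_c$, that is, the finite rank of $TL(X)$. This is known from [**3**], [**5**, Theorem 7.1] and [**12**, Theorem 4.1], and is taken as given in [**9**]. For completeness we include a proof, in the style of [**12**, §4].

**Lemma 3.3.** *If $X$ has type $ADE$, then $W_c$ is finite.*

*Proof.* Each $A_n$ and $D_n$ is a full subgraph of some $E_N$, so it suffices to bound the length of a good word in type $E_n$. Fix such a word. Call a path $a_0,\dots,a_p$ with $p\ge1$ an *arm* if $a_1,\dots,a_p$ have no neighbours off the path. We claim that, for every arm,

- (a) each $a_1$-gap contains $a_0$;
- (b) no $p+1$ successive $a_0$-gaps all contain $a_1$.

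We use induction on $p$. An $a_1$-gap without $a_0$ must contain $a_2$ twice. This is impossible if $p=1$, and otherwise contradicts (a) for the arm $a_1,\dots,a_p$. If (b) fails, then by (a) each of the $p+1$ gaps contains $a_1$ exactly once. This yields $p$ successive $a_1$-gaps with only one $a_0$ each, all of which must contain $a_2$. Again this is impossible if $p=1$, and otherwise contradicts (b) for the shorter arm.

Apply the claim to the three arms starting at node $3$, for which $p=1,2,n-4$. By (a), a $3$-gap contains each of $0,2,4$ at most once, so it contains at least two of them. Suppose that a $3$-gap other than the first or last omits $4$. It then contains $0$ and $2$. By (b), the $3$-gaps on either side omit $0$, so they also contain $2$, contradicting (b).

Thus all $3$-gaps except possibly the first and last contain $4$, and (b) shows that there are at most $n-2$ gaps of this letter. By (a), any other letter occurs at most once more often than its neighbour in the direction of $3$. This bounds the length. ∎

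The next statement is Fan's [**4**, Lemma 4.3.1]. The device of doubling used in its proof appears, for heaps, in [**7**, Lemma 2.3.1].

**Lemma 3.4 (Fan).** *Suppose that $W_c$ is finite. Then every good word that is not flat is equivalent to one that begins or ends with two neighbouring letters.*

*Proof.* Otherwise there is a longest counterexample $\mathbf w$. Choose it within its equivalence class so that $\mathbf w=\mathbf u\,\mathbf j$ with $\mathbf j$ flat and as long as possible. Then $\mathbf u$ is nonempty. We show that the longer word
$$\mathbf z=\mathbf u\,\mathbf j\,\mathbf u^*$$
is also a counterexample. It is certainly not flat.

Gaps lying inside $\mathbf u\mathbf j$ or $\mathbf j\mathbf u^*\equiv\mathbf w^*$ have weight at least $2$. Any other gap of $\mathbf z$ has the form $s\,\mathbf g\,\mathbf j\,\mathbf g^*s$, where $\mathbf u=\mathbf p\,s\,\mathbf g$. If $\mathbf g$ contains a neighbour of $s$, then so does $\mathbf g^*$. If it does not, then $\mathbf w\equiv\mathbf p\,\mathbf g\,s\,\mathbf j$, and $\mathbf j$ contains at least two neighbours of $s$. Indeed, with none, $s\,\mathbf j$ would be a longer flat ending, and with just one, $t$, the word $\mathbf w$ would be equivalent to one ending in $st$. So $\mathbf z$ is good.

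Suppose that $\mathbf z$ is equivalent to a word beginning with $st$, where $s\sim t$. Equal letters never pass each other, so these are the first occurrences of $s$ and $t$ in $\mathbf z$, and they lie in the prefix $\mathbf w$. Erasing the letters of the suffix $\mathbf u^*$ throughout the sequence of interchanges shows that $\mathbf w$ is equivalent to a word beginning with $st$, a contradiction. The other end is excluded because $\mathbf z^*\equiv\mathbf z$. ∎

We come to the estimate, whose proof is the new step.

**Lemma 3.5.** *Suppose that $W_c$ is finite. If $\mathbf a$ is obtained from a good word $\mathbf w$ by deleting $d\ge1$ letters, then $h(\mathbf a)<d$.*

*Proof.* We use induction on the length of $\mathbf w$, for all $d$ at once. If $\mathbf w$ is flat, then $\mathbf a$ is good and $h(\mathbf a)=0$. Otherwise, by Lemma 3.4, we may commute and reverse $\mathbf w$, carrying the deleted positions along, so that $\mathbf w=st\,\mathbf u$ with $s\sim t$. This does not change $h(\mathbf a)$. Let $\mathbf c$ be what remains of $\mathbf u$ after the deletions.

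*Case 1: the initial $s$ is deleted.* Then $\mathbf a$ comes from the shorter good word $t\,\mathbf u$ by $d-1$ deletions. So $h(\mathbf a)=0$ if $d=1$, and $h(\mathbf a)<d-1$ otherwise.

*Case 2: the first two letters are both kept.* By Lemma 3.2(iii) and the inductive hypothesis for $t\,\mathbf u$,
$$h(\mathbf a)=h(st\,\mathbf c)=h(t\,\mathbf c)<d.$$

*Case 3: $s$ is kept and $t$ is deleted.* Now $\mathbf a=s\,\mathbf c$, and $\mathbf c$ comes from $\mathbf u$ by $d-1$ deletions. Write $b(\mathbf c)=\delta^{h(\mathbf c)}b(\mathbf x)$ with $\mathbf x$ good, taking $\mathbf x=\mathbf u$ if $d=1$. Then $\mathbf x$ is shorter than $\mathbf w$, and (1) gives
$$h(\mathbf a)=h(\mathbf c)+h(s\,\mathbf x).$$
A gap of $s\,\mathbf x$ of weight less than $2$ must start at the first letter, so there are three possibilities.

- There is no such gap. Then $h(s\,\mathbf x)=0$.
- The gap has weight $1$. By (R1), $b(s\,\mathbf x)=b(\mathbf x')$, where $\mathbf x'$ is $\mathbf x$ with one letter deleted. So $h(s\,\mathbf x)=0$ by the inductive hypothesis for $\mathbf x$.
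- The gap has weight $0$. Then $h(s\,\mathbf x)=1$ by (R0).

If $d>1$, the inductive hypothesis for $\mathbf u$ gives $h(\mathbf c)\le d-2$, so $h(\mathbf a)\le d-1$. If $d=1$, then $h(\mathbf c)=0$. Moreover the third possibility cannot occur, since restoring $t$ would give a gap of weight $1$ in $\mathbf w$. Hence $h(\mathbf a)=0$. ∎

The theorem now follows by the expansion used in [**9**, Lemma 3.5].

**Theorem 3.6 (Green–Losonczy).** *Let $X$ be simply laced with $W_c$ finite; in particular, $X$ may be any graph of type $ADE$. Then $c_w=b_w$ for all $w\in W_c$.*

*Proof.* We use induction on $r=\ell(w)$. Take a reduced expression $s_1\cdots s_r$ for $w$ and expand
$$\tau_w=(b_{s_1}-v^{-1})\cdots(b_{s_r}-v^{-1}).$$
One term is $b_w$. By Lemmas 3.2 and 3.5, each of the others has the form $(-v)^{-d}\delta^hb_x$, with $0\le h<d$, $x\in W_c$ and $\ell(x)<r$. Here
$$v^{-d}\delta^h=v^{h-d}(1+v^{-2})^h\in v^{-1}\mathcal A^-,$$
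and $b_x=c_x\in\mathcal L$ by induction. Thus $b_w-\tau_w\in v^{-1}\mathcal L$. It follows that $b_w-c_w$ is a bar-invariant element of $v^{-1}\mathcal L$, so it vanishes by Lemma 2.2(ii). ∎

**Remark 3.7.**

(1) Finiteness was used only in Lemma 3.4, so the proof applies to every simply laced graph for which the conclusion of that lemma holds. By Green's classification [**7**, Theorem 1.5.2], the further finite connected examples are the complete graphs, the odd cycles and $\widetilde E_6$.

(2) Some hypothesis on $X$ is necessary. On the square with nodes $1,2,3,4$ in cyclic order, the good word $132413$ violates the conclusion of Lemma 3.4. Deleting its letter $2$ gives $b(13413)=\delta\, b(13)$, so the bound of Lemma 3.5 fails as well. This is the monomial shown in [**9**, Remark 3.7] as an example lying outside the IC basis.

## References

[**1**] A. Björner and F. Brenti, *Combinatorics of Coxeter Groups*, Graduate Texts in Mathematics 231, Springer, 2005.

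[**2**] J. Du, *IC bases and quantum linear groups*, Proc. Sympos. Pure Math. **56** (1994), Part 2, 135–148.

[**3**] C. K. Fan, *A Hecke algebra quotient and some combinatorial applications*, J. Algebraic Combin. **5** (1996), 175–189.

[**4**] C. K. Fan, *Structure of a Hecke algebra quotient*, J. Amer. Math. Soc. **10** (1997), 139–167.

[**5**] J. J. Graham, *Modular representations of Hecke algebras and related algebras*, Ph.D. thesis, University of Sydney, 1995.

[**6**] R. M. Green, *Acyclic heaps of pieces, I*, J. Algebraic Combin. **19** (2004); arXiv:math/0304483.

[**7**] R. M. Green, *Acyclic heaps of pieces, II*, Glasgow Math. J. **46** (2004); arXiv:math/0404061.

[**8**] R. M. Green, *Star reducible Coxeter groups*, Glasgow Math. J. **48** (2006); arXiv:math/0509363.

[**9**] R. M. Green and J. Losonczy, *Canonical bases for Hecke algebra quotients*, Math. Res. Lett. **6** (1999); arXiv:math/9904045.

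[**10**] D. Kazhdan and G. Lusztig, *Representations of Coxeter groups and Hecke algebras*, Invent. Math. **53** (1979), 165–184.

[**11**] W. Soergel, *Kazhdan–Lusztig polynomials and a combinatoric for tilting modules*, Represent. Theory **1** (1997), 83–114.

[**12**] J. R. Stembridge, *On the fully commutative elements of Coxeter groups*, J. Algebraic Combin. **5** (1996), 353–385.
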